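\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Circle actions with arbitrary weights]
{Reduced spaces and fixed surfaces of circle actions on 6-dimensional symplectic manifolds with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
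Let $S^1$ act symplectically on a closed $6$-manifold $M$, with fixed points but with no $4$-dimensional fixed component. We strengthen two theorems of Cho, Hwang and Suh. They showed that the reduced spaces of a non-Hamiltonian action have $b_2^+\geq2$. We prove that every value $b_2^+\geq2$ occurs, that every K\"ahler surface with $b_2^+\geq2$ occurs, and that a Seiberg--Witten obstruction excludes certain homotopy K3 surfaces. They also bounded the number of fixed surfaces of positive genus for semifree Hamiltonian actions without isolated fixed points. We remove both hypotheses. If a surface with weights $a,b$ is counted with multiplicity $1/|ab|$, the total is at most four, and it is zero or one when $M$ is simply connected. In the simply connected case we determine all possible weights and genera of these surfaces. In particular, if the moment map has an isolated extremum, then every fixed surface is a sphere.
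\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold with an effective symplectic $S^1$-action. A fixed point forces the action to be Hamiltonian in the K\"ahler category \cite{F} and in dimension four \cite{M1}. In dimension six this fails. McDuff \cite{M1} gave a counterexample with fixed tori, and Tolman \cite{T} and Jang and Tolman \cite{JT} gave counterexamples with isolated fixed points.

These examples have a \textit{generalized moment map}, that is, a map $\mu:M\to\R/T\Z$ which is locally a moment map. Such a map exists whenever $[\omega]$ is integral. We write $M_t=\mu^{-1}(t)/S^1$ for the reduced spaces. Cho, Hwang and Suh proved the following.

\begin{theorem}\cite[Theorems 1.2 and 1.3]{CHS}\label{CHS}
Let $\dim M=6$, and suppose that $M$ has a generalized moment map, $M^{S^1}\neq\emptyset$ and $\dim M^{S^1}\leq2$.
\begin{itemize}
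\item[(i)] The action is non-Hamiltonian exactly when the regular reduced spaces have $b_2^+\geq2$.
\item[(ii)] Suppose that the action is Hamiltonian and semifree and has no isolated fixed points. Then it has $0$, $1$, $3$ or $4$ fixed surfaces of positive genus, and at most one if the extrema are spheres. If it has four, their genera agree.
\end{itemize}
\end{theorem}

Part (i) raises the question of which $4$-manifolds with $b_2^+\geq2$ actually appear. The $4$-torus of \cite{M1} and the K3 surface of \cite{T} both have $b_2^+=3$. Our first theorem gives an obstruction which depends on the smooth structure. A regular reduced space is an orbifold, and we use a resolution of it as defined in Section~\ref{background}. A smooth reduced space is its own resolution.

\begin{theorem}\label{SW}
Let $M$ be a closed $6$-dimensional symplectic $S^1$-manifold with a generalized moment map and a fixed point, and let $Y$ be a resolution of a regular reduced space. If the action is non-Hamiltonian, then $b_2^+(Y)\geq2$, and $H^2(Y,\R)$ contains a class of positive square which is orthogonal to every Seiberg--Witten basic class.
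\end{theorem}

Say that a closed symplectic $4$-manifold \textit{occurs} if it is symplectomorphic to a regular reduced space of a non-Hamiltonian action as in Theorem~\ref{SW}.

\begin{theorem}\label{occur}
\begin{itemize}
\item[(i)] For each integer $b\geq2$, some manifold with $b_2^+=b$ occurs.
\item[(ii)] A compact K\"ahler surface, with any K\"ahler form, occurs if and only if $b_2^+\geq2$.
\item[(iii)] Some symplectic manifold homeomorphic to the K3 surface does not occur.
\end{itemize}
The actions in \textup{(i)} and \textup{(ii)} can be taken semifree.
\end{theorem}

So the bound in Theorem~\ref{CHS}(i) is optimal. It is the only restriction on a K\"ahler reduced space, but it is not the only restriction in general. We do not characterize all the non-K\"ahler manifolds that occur.

We turn to Hamiltonian actions. Without semifreeness, the number of fixed surfaces of positive genus is unbounded, since blowing up a surface with weights $(-a,b)$ replaces it by two copies with weights $(-a,a+b)$ and $(-a-b,b)$. This operation preserves the weighted count
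\[
\nu(M)=\sum_{F}\frac1{a_Fb_F},
\]
where $F$ runs over the fixed surfaces of positive genus and $a_F,b_F$ are the absolute values of the two normal weights. For a semifree action, $\nu(M)$ is the number in Theorem~\ref{CHS}(ii).

\begin{theorem}\label{main}
Let $M$ be a closed $6$-dimensional Hamiltonian $S^1$-manifold with $\dim M^{S^1}\leq2$. Let $g$ be the genus of the minimum, with $g=0$ if the minimum is a point.
\begin{itemize}
\item[(i)] We have $\nu(M)\leq4$. If $\nu(M)=4$, every fixed surface of positive genus has genus $g$.
\item[(ii)] If $g=0$, that is, if $M$ is simply connected, then $\nu(M)$ is $0$ or $1$. When it is $1$, the extrema are spheres with weights $(1,1)$ and $(-1,-1)$. The fixed surfaces of positive genus then have a common genus $h$, and their weights are
\[
(-m_0,m_1),\ (-m_1,m_2),\ \dots,\ (-m_{k-1},m_k),
\]
where $(m_0,\dots,m_k)$ arises from $(1,1)$ by repeatedly inserting between two adjacent entries their sum.
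\item[(iii)] Every such sequence is realized with every $h\geq1$, and $\nu(M)=4$ is realized with every $g\geq1$.
\end{itemize}
\end{theorem}

The moment map is a Morse--Bott function with even indices, so (ii) has the following consequence.

\begin{corollary}
In the setting of Theorem~\ref{main}, suppose that one extremum is an isolated point. Then all fixed surfaces are spheres and $H^{\mathrm{odd}}(M,\Z)=0$.
\end{corollary}

The hypothesis $\dim M^{S^1}\leq2$ cannot be dropped; see Example~\ref{hamex}. Semifree actions in dimension six were studied before \cite{CHS} by Li \cite{L1,L2}. For arbitrary weights and $g>0$, Lindsay and Panov \cite[Section 9]{LP} describe the fixed surfaces of positive genus by means of an invariant symplectic hypersurface. That case of Theorem~\ref{main} is close to their results, and we include a short independent proof. The main new case is $g=0$, where their hypersurface is not available.

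The proofs of Theorems~\ref{SW} and~\ref{main} rest on one observation. After resolving the reduced spaces, the reduced symplectic class follows a broken line whose slope drops by an effective divisor at each critical level. We apply to this line several functions that are unchanged by blowing up. For Theorem~\ref{main} the function is the infimum of area divided by Chern number over spheres that move. It is a symplectic analogue of the effective threshold of a polarized variety, and on $S^2\times S^2$ it is half the smaller of the areas of the two factors, which is the quantity studied in \cite[Section 5]{CHS}. The use of concavity on a circle also comes from \cite{CHS}, which builds on \cite{Lin}.

Section~\ref{background} treats resolutions and their behaviour at critical levels, and Section~\ref{four} contains what we need about $4$-manifolds. Theorem~\ref{SW} is proved in Section~\ref{proofSW}, and parts (i) and (ii) of Theorem~\ref{main} in Sections~\ref{rational} and~\ref{irrational}. The constructions for Theorem~\ref{main}(iii) and Theorem~\ref{occur} are in Section~\ref{examples}.

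\begin{remark}
Our conventions are as follows. The circle is $\R/\Z$, and the action of weight $a$ on $\C$ has moment map $\pi a|z|^2$. An oriented surface in a $4$-manifold is identified with its Poincar\'e dual. We write $K=-c_1$ and $x_+=\max(x,0)$.
\end{remark}

\section{Background}\label{background}

From now on $\dim M=6$. For a Hamiltonian action, $\mu$ denotes a real moment map. Otherwise it denotes a generalized moment map, which we choose with connected level sets \cite[Section 2]{CHS}. In the latter case $\mu$ is surjective and has no local extremum \cite{M1}. For regular $t$, let $L_t\to M_t$ be the orbifold line bundle whose sections are the functions of weight one on $\mu^{-1}(t)$. The Duistermaat--Heckman theorem says that $\frac{d}{dt}[\omega_t]=c_1(L_t)$.

Resolutions of symplectic $4$-orbifolds are constructed in \cite{Ch} and \cite{LP}. We follow the method of \cite{LP}, in a form which allows us to compare different levels.

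Let $(X,\omega)$ be a closed effective symplectic $4$-orbifold with cyclic isotropy groups. Its singular set $\Sigma$ consists of finitely many points, called \textit{vertices}, and finitely many curves which meet only at vertices. Away from the vertices a curve is modelled on $\C\times\{0\}\subset\C\times(\C/\Z_m)$. Its tangent and normal directions are $\omega$-orthogonal. Make the following choices.
\begin{itemize}
\item[(a)] At each vertex, a chart $\C^2/G$, with $G$ diagonal, whose complex structure is tamed by $\omega$ at the origin. The curves through the vertex are then coordinate axes.
\item[(b)] For each curve, a complex structure on it, a holomorphic structure on its normal orbibundle, and a tubular neighborhood. They must induce the symplectic orientations, and near the vertices they must be given by the coordinates in (a).
\end{itemize}
The charts and the total spaces of the normal bundles define a complex structure near $\Sigma$. It is $\omega$-tame along $\Sigma$, hence nearby.

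\begin{definition}
An $\omega$-tame almost complex structure on $X$ is \textit{admissible} if near $\Sigma$ it arises in this way.
\end{definition}

The tame complex structures on a symplectic vector space which are invariant under a finite group form a contractible space. So every choice (a), (b) extends to an admissible structure. For the same reason, any two choices (a) are joined by a path, up to the order of the coordinates. Relative to (a), the complex and holomorphic structures in (b) form connected spaces, and tubular neighborhoods are unique up to isotopy. Hence any two admissible structures are joined by a smooth path, along which (a) and (b) vary smoothly.

Let $J$ be admissible. Near $\Sigma$, the underlying space of $X$ is a complex surface. It is smooth along the curves, with coordinates $(x,y^m)$, and has cyclic quotient singularities at the vertices. A \textit{resolution} $\pi:(Y,J)\to X$ is obtained by taking the minimal resolution of these singularities, and then blowing up finitely many points near which $J$ is integrable. Thus $Y$ is a closed almost complex manifold with the same $b_1$ and $b_2^+$ as $X$. Put $w=\pi^*[\omega]$.

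\begin{lemma}\label{resolve}
The class $w$ is a limit of classes of symplectic forms on $Y$ taming $J$. The minimal resolutions for two admissible structures are related by a diffeomorphism which preserves $w$ and the deformation class of the taming forms.
\end{lemma}

\begin{proof}
We first make $\omega$ K\"ahler near $\Sigma$. Let $r$ be the distance to a point or a curve, and let $\omega'=\omega+d\lambda$ be a taming form near it with $|\lambda|=O(r)$. If $\chi(r)$ is a cut-off function with $r|\chi'|$ small, then $\omega+d(\chi\lambda)$ is close to a convex combination of $\omega$ and $\omega'$, so it tames $J$. Apply this at each vertex, with $\omega'$ the standard form. Then apply it along each curve $S$, with $\omega'=p^*(\omega|_S)+\frac i2\partial\bar\partial|v|^2$. Here $p$ is the projection of the normal bundle, and $|v|$ is a Hermitian norm which is standard near the vertices. The radial primitive $\lambda$ vanishes near the vertices, so these changes do not interfere.

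Near $\pi^{-1}(\Sigma)$ in the minimal resolution, $\pi^*\omega$ is now a closed positive $(1,1)$-current with continuous local potentials. Off the exceptional curves it locally dominates a Hermitian form. A relatively ample exceptional divisor has a curvature form $\theta$ supported near these curves and positive in a smaller neighborhood of them. So $\pi^*\omega+\delta\theta$ dominates a Hermitian form near $\pi^{-1}(\Sigma)$ for small $\delta>0$. By Richberg's smoothing theorem \cite{R}, it becomes a smooth K\"ahler form there after adding $i\partial\bar\partial$ of a continuous function supported near $\pi^{-1}(\Sigma)$. This gives a taming form in the class $w+\delta[\theta]$. For a further blow-up, make the form standard near the point as above and blow up with small weight.

A smooth path of admissible structures and of choices (a), (b) gives a smooth family of minimal resolutions with continuously varying maps to $X$. Taming is an open and convex condition, so a partition of unity in the parameter gives a smooth family of taming forms. The second statement follows.
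\end{proof}

Fix a ball $B\subset X\setminus\Sigma$ away from the blown-up points. After a small perturbation of $J$ in $B$, all simple $J$-spheres meeting $B$ are Fredholm regular, in $Y$ and in the intermediate blow-ups. We always assume this.

The change of $M_t$ at a critical level is described in \cite{GS} for semifree actions and in \cite{Go} for orbifolds. We need the following version.

\begin{proposition}\label{wall}
Let $c$ be an interior point of $\mu(M)$. There are a closed almost complex manifold $(Y,J)$ and classes $w_c,\ell\in H^2(Y,\R)$ with the following properties. For every regular $t$ near $c$, there is a map $\pi_t:Y\to M_t$ which makes $(Y,J)$ a resolution of $M_t$. These maps are homotopic as maps to $M/S^1$, and
\begin{equation}\label{bend}
w_t:=\pi_t^*[\omega_t]=w_c+(t-c)\ell-(t-c)_+D,\qquad
D=\sum_F\frac{F}{a_Fb_F}+\sum_jr_jC_j .
\end{equation}
Here $F$ runs over the fixed surfaces at level $c$, which are embedded in $Y$ as $J$-curves, the $C_j$ are embedded $J$-spheres, and $r_j>0$.
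\end{proposition}

\begin{proof}
By the equivariant neighborhood theorem, each fixed component at level $c$ has an invariant K\"ahler neighborhood biholomorphic to a neighborhood of the zero section in $N_+\oplus N_-$. Here $N_+$ has fiber coordinates $z_i$ of weights $a_i>0$, and $N_-$ has fiber coordinates $y_j$ of weights $-b_j<0$. Both summands are non-zero. Extend these complex structures to an invariant compatible almost complex structure on $M$. For $t$ near $c$, the gradient flow gives maps $g_t:M_t\to M_c$, which are orbifold diffeomorphisms over $M_c\setminus M^{S^1}$. Near a fixed component, $M_t$ is an open subset of $\{z\neq0\}/\C^*$ if $t>c$, and of $\{y\neq0\}/\C^*$ if $t<c$. There $g_t$ is the holomorphic map to the categorical quotient.

Near a fixed surface the weights $a,-b$ are coprime. The function $z^by^a$ identifies all three underlying spaces with a neighborhood of the zero section in $N_+^b\otimes N_-^a$. Near an isolated fixed point, say with weights $(a_1,a_2,-b)$, the space $M_c$ has the chart $\C^2/\Z_b$ given by $y=1$, and the $g_t$ are toric birational morphisms. The other sign pattern is symmetric.

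Use these last charts as part of the choice (a), and complete the choices (a), (b) on $M_c\setminus M^{S^1}$. We obtain an $\omega_c$-tame structure $J$ which is the quotient complex structure near the fixed set. Its pull-back by $g_t$ extends over $M_t$. For $t$ near $c$ it is $\omega_t$-tame: near the fixed set it is the reduced K\"ahler structure, and elsewhere $(g_t)_*\omega_t\to\omega_c$ uniformly. It is admissible, because in the local models the charts $z_i=1$ or $y_j=1$ and the projections to the coordinate hyperplanes provide (a) and (b). Over each isolated fixed point choose a smooth toric surface dominating both quotients, and elsewhere take the minimal resolution. This defines $(Y,J)$ and $\pi_t$. The map $g_t\pi_t$ is independent of $t$, and the flow gives the homotopies.

Consider the equivariant extension of $[\omega]$ defined by $\mu-c$. It vanishes in the real equivariant cohomology of each orbit in $\mu^{-1}(c)$. By the Leray spectral sequence, its restriction to this level comes from a class $\alpha\in H^2(M_c,\R)$. Restricting it to the level $t$ gives $[\omega_t]=g_t^*\alpha+(t-c)c_1(L_t)$. Let $w_c$ be the pull-back of $\alpha$ to $Y$.

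It remains to compare the slopes. Let $n$ be divisible by the orders of all finite stabilizers. Let $\mathcal L_+$ and $\mathcal L_-$ be the line bundles $\pi_t^*L_t^{n}$ for $t>c$ and $t<c$. The flow identifies them away from the preimage of the fixed set. Near that preimage, $\mathcal L_+$ is locally generated by some $z_i^{n/a_i}$, and $\mathcal L_-$ by some $y_j^{-n/b_j}$. So, up to a positive factor, the identification extends to a map $\mathcal L_+\to\mathcal L_-$ given locally by the holomorphic function $z_i^{n/a_i}y_j^{n/b_j}$. Call its zero divisor $nD$. Then $c_1(\mathcal L_+)=c_1(\mathcal L_-)-nD$. Along a fixed surface the function is $(z^by^a)^{n/ab}$. Over an isolated fixed point the divisor is supported on compact toric curves, which are embedded spheres. This proves \eqref{bend}.
\end{proof}

\section{Spheres and basic classes in symplectic 4-manifolds}\label{four}

In this section $(Y,J)$ is a resolution with the class $w$, equipped with a taming symplectic form. By Lemma~\ref{resolve}, $w$ is non-negative on $J$-curves.

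\begin{theorem}\textup{(\cite{M3}, \cite[Chapter 7]{W})}\label{GW}
For a class $A\in H_2(Y,\Z)$ with $c_1(A)\geq2$, the following are equivalent.
\begin{itemize}
\item[(a)] It is represented by a simple holomorphic sphere for some tame almost complex structure.
\item[(b)] It is represented by an immersed symplectic sphere whose double points are transverse and positive.
\item[(c)] Its genus zero Gromov--Witten invariant with $c_1(A)-1$ point constraints is non-zero.
\end{itemize}
\end{theorem}

Let $\cU(Y)$ be the set of these classes. By (c) it depends only on the deformation class. Let $\cF(J)\subset\cU(Y)$ consist of those represented by simple $J$-spheres. The adjunction inequality gives $A^2\geq c_1(A)-2\geq0$, so each $A\in\cF(J)$ meets every $J$-curve non-negatively. Define
\[
\tau(Y,w)=\inf_{A\in\cU(Y)}\frac{w\cdot A}{c_1(A)}\in[0,\infty].
\]

\begin{lemma}\label{tau}
The infimum is unchanged if it is taken over $\cF(J)$. Moreover, $\tau(Y,w)$ depends only on the orbifold $(X,\omega)$.
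\end{lemma}

\begin{proof}
Let $A\in\cU(Y)$, and choose $c_1(A)-1$ generic points in the ball $B$. By (c) and Gromov compactness, they lie on a stable $J$-curve of genus zero in class $A$. Consider the distinct simple spheres underlying those components which contain at least one of the points. Let $A_i$ be their classes, and let $n_i\geq1$ be the numbers of points on them. These spheres are regular, so they move in families of real dimension $2c_1(A_i)-2$. Genericity of the points gives $c_1(A_i)\geq n_i+1$. Therefore
\[
A_i\in\cF(J),\qquad \sum c_1(A_i)\geq c_1(A),\qquad \sum w\cdot A_i\leq w\cdot A .
\]
Some $A_i$ thus has ratio at most that of $A$. This proves the first statement.

By Lemma~\ref{resolve}, it remains to treat a blow-up $p:(Y',J')\to(Y,J)$ with exceptional sphere $E$. An immersed sphere as in (b) can be moved off the blown-up point, so $\tau(Y',p^*w)\leq\tau(Y,w)$. Conversely, a class $A\in\cF(J')$ projects to a class in $\cF(J)$ with the same area and with Chern number $c_1(A)+A\cdot E\geq c_1(A)$. This gives the opposite inequality.
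\end{proof}

\begin{lemma}\label{genus}
Let $F\subset Y$ be a connected embedded $J$-curve of positive genus, and let $A\in\cU(Y)$. Then $F\cdot A>0$. If $b_2^+(Y)=1$ and $b_1(Y)=0$, then $F\cdot A\geq c_1(A)$.
\end{lemma}

\begin{proof}
Some stable $J$-curve of genus zero in class $A$ passes through a point of $F$. None of its components covers $F$, so $F\cdot A>0$.

Now let $b_2^+=1$ and $b_1=0$, and let $J'$ be a generic compatible almost complex structure. The wall-crossing formula \cite{KM,LL} and Taubes' theorem \cite{Ta} give the following: if an integral class $e$ satisfies $e^2-K\cdot e\geq0$, then $e$ or $K-e$ is represented by a possibly empty $J'$-curve. For $e=K+F$ we have $e^2-K\cdot e=2g(F)-2\geq0$, and $K-e=-F$ has negative area. So $K+F$ is represented. Since $A$ is represented by a simple $J'$-sphere of non-negative square, $(K+F)\cdot A\geq0$.
\end{proof}

For the rest of the section assume $b_2^+(Y)\geq2$. The classes $E_1,\dots,E_n$ of symplectic exceptional spheres are pairwise orthogonal and depend only on the deformation class \cite{M2,M3}. In particular $w\cdot E_i\geq0$. Let $\bar x$ denote the projection of $x$ to their orthogonal complement. We regard basic classes as real classes. Let $\cK$ be the set of basic classes of the minimal model, pulled back to $Y$. We use three known facts.
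\begin{itemize}
\item[(S1)] The set $\cK$ is finite, $\cK=-\cK$ and $\bar K\in\cK$. Every $\kappa\in\cK$ satisfies $\kappa^2=\bar K^2$ and $\bar K\cdot(\bar K+\kappa)\geq0$ \cite{Ta}.
\item[(S2)] The basic classes of $Y$ are the classes $\kappa+\sum\pm E_i$ with $\kappa\in\cK$ \cite{FS1}.
\item[(S3)] Let $C$ be a connected embedded symplectic surface and $L$ a basic class of $Y$ with $C^2+L\cdot C>2g(C)-2$. Then $C$ is a sphere \cite{KM,OS}, and $L+2C$ is a basic class \cite{FS1}.
\end{itemize}
Put $Q(x,y)=\sum_{\kappa\in\cK}(\kappa\cdot x)(\kappa\cdot y)$.

\begin{lemma}\label{basic}
Let $C$ be a connected embedded $J$-curve, and let $w$ be any limit of classes of forms taming $J$. Then $\bar K\cdot C\geq0$. If $\bar K\cdot C=0$, then $Q(w,C)\leq0$.
\end{lemma}

\begin{proof}
Let $m_i=C\cdot E_i$, so that $\bar C=C+\sum m_iE_i$. Suppose that some $\kappa\in\cK$ has $\kappa\cdot C>\bar K\cdot C$. Choose $L=\kappa+\sum\pm E_i$ with $L\cdot C=\kappa\cdot C+\sum|m_i|$. Since $K=\bar K+\sum E_i$, the adjunction formula gives
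\[
C^2+L\cdot C-(2g(C)-2)=(\kappa-\bar K)\cdot C+\sum(|m_i|-m_i)>0 .
\]
By (S3), $C$ is a sphere and $L+2C$ is basic. All basic classes have the same square, so $C^2+L\cdot C=0$ and the left side equals $2$. The last sum is even and non-negative, and the term before it is positive. So the sum vanishes, and all $m_i\geq0$. We conclude that
\begin{equation}\label{reflect}
(\kappa-\bar K)\cdot C=2,\qquad \kappa+2\bar C\in\cK,\qquad \bar C^2=-\kappa\cdot C,\qquad w\cdot\bar C\geq0 .
\end{equation}

If $\bar K\cdot C<0$, this applies to $\kappa=-\bar K$. Then $2\bar C-\bar K\in\cK$, and (S1) gives $\bar K\cdot C\geq0$, a contradiction.

Suppose that $\bar K\cdot C=0$. By \eqref{reflect} and the symmetry of $\cK$, each $\kappa\cdot C$ is $0$ or $\pm2$. The sets $\cK_\pm=\{\kappa:\kappa\cdot C=\pm2\}$ have the same size, and $\kappa\mapsto\kappa+2\bar C$ maps $\cK_+$ into $\cK_-$, hence onto it. Therefore $Q(w,C)=-4|\cK_+|\,w\cdot\bar C\leq0$.
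\end{proof}

\section{Proof of Theorem \ref{SW}}\label{proofSW}

Let the action be non-Hamiltonian, and suppose that the conclusion fails for $Y$. By (S2), whether it fails is unaffected by blowing up. By Lemma~\ref{resolve} and Proposition~\ref{wall}, it therefore fails for every resolution of every regular reduced space. Let $f(t)=[\omega_t]^2=w_t^2$. By \eqref{bend}, $f$ extends continuously to the circle. It is positive, since $f(c)$ is at least the integral of $\omega_c^2$ over $M_c\setminus M^{S^1}$.

\begin{lemma}\label{constant}
Under these assumptions $f$ is constant.
\end{lemma}

\begin{proof}
At a critical value $c$, the derivative $f'$ jumps by $-2w_c\cdot D\leq0$.

\smallskip\noindent\textbf{CASE 1: $b_2^+=1$.}
This case is due to \cite{Lin,CHS}. The reversed Cauchy--Schwarz inequality shows that $\sqrt f$ is concave on regular intervals. So it is locally concave on the circle, hence constant.

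\smallskip\noindent\textbf{CASE 2: $b_2^+\geq2$.}
The numbers $\bar K\cdot w_t$ and $Q(w_t,w_t)$ do not depend on the resolution, and by \eqref{bend} they extend to continuous functions on the circle. The first is piecewise linear, and its slope jumps by $-\bar K\cdot D$, which is non-positive by Lemma~\ref{basic}. Hence it is constant, and $\bar K\cdot C=0$ for every component $C$ of every divisor $D$.

The second function is convex on regular intervals. Its derivative jumps by $-2Q(w_c,D)$, which is now non-negative by Lemma~\ref{basic}. Hence it is constant too. It follows that the slope $v=\frac{d}{dt}w_t$ satisfies $Q(v,v)=0$ on every regular interval. By (S2), $\bar v$ is orthogonal to all basic classes. Our assumption gives $v^2\leq\bar v^2\leq0$. Since $f''=2v^2$, the function $f$ is locally concave on the circle, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SW}]
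As in \cite{CHS}, let $M'$ be a small equivariant blow-up of $M$ at a fixed point. It is non-Hamiltonian, and outside a short arc of the circle its reduced spaces are those of $M$. So Lemma~\ref{constant} applies to both manifolds, with the same constant. The integral of $f$ is a fixed multiple of the volume. But $M'$ has smaller volume than $M$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}: The simply connected case}\label{rational}

In this section and the next, $M$ is Hamiltonian, $\dim M^{S^1}\leq2$ and $\mu(M)=[t_-,t_+]$. Let $M_-$ and $M_+$ be the minimum and the maximum. By results of Li, the maps $M_\pm\to M\to M/S^1$ induce isomorphisms of fundamental groups; see \cite{L3} and \cite[Section 2.1]{LP}. In particular both extrema have genus $g$.

Near an extremum, $M_t$ is a weighted projective plane or a bundle of weighted projective lines over $M_\pm$. Proposition~\ref{wall} then shows that all resolutions at all regular levels have $b_2^+=1$ and $b_1=2g$. Let $\tau(t)$ be the invariant of $(M_t,\omega_t)$ given by Lemma~\ref{tau}. Put
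\[
\alpha_\pm=\begin{cases}1/3&\text{if $M_\pm$ is a point,}\\
1/(2ab)&\text{if $M_\pm$ is a surface whose weights have absolute values $a,b$.}\end{cases}
\]

\begin{lemma}\label{ends}
Near $t_\pm$ we have $0\leq\tau(t)\leq\alpha_\pm|t-t_\pm|$. Moreover $\tau(t)$ is finite for all regular $t$.
\end{lemma}

\begin{proof}
Use the K\"ahler structure on $M_t$ coming from the linear model, and put $s=|t-t_\pm|$. If $M_\pm$ is a surface, the underlying space of $M_t$ is a smooth ruled surface. Its fiber has Chern number $2$ and area $s/ab$.

If $M_\pm$ is a point with weights $\pm(a,b,d)$, consider the sphere
\[
[x:y]\mapsto[x^a:y^b:(x+y)^d]
\]
in the weighted projective plane. It has area $s$. It avoids the three coordinate points and meets all three coordinate curves. The toric boundary of the minimal resolution represents $c_1$. So the underlying simple sphere has Chern number at least $3$ and area at most $s$.

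Finally, $\tau(t)<\infty$ means that $\cU(Y)\neq\emptyset$. By Proposition~\ref{wall} this condition passes from one level to all others.
\end{proof}

Assume for the rest of the section that $g=0$.

\begin{proposition}\label{bound}
We have $\nu(M)\leq\alpha_-+\alpha_+$.
\end{proposition}

\begin{proof}
Consider
\[
\varphi(t)=\tau(t)+\sum_{g(F)>0}\frac{(t-\mu(F))_+}{a_Fb_F}.
\]
Fix $c\in(t_-,t_+)$, and let $\nu_c$ be the contribution of the level $c$ to $\nu(M)$. Take $(Y,J)$ from Proposition~\ref{wall}. By Lemma~\ref{tau}, for regular $t$ near $c$,
\[
\tau(t)+\nu_c(t-c)_+=\inf_{A\in\cF(J)}\left[\frac{(w_c+(t-c)\ell)\cdot A}{c_1(A)}-\Big(\frac{D\cdot A}{c_1(A)}-\nu_c\Big)(t-c)_+\right].
\]
Every component of $D$ meets $A$ non-negatively, and by Lemma~\ref{genus} those of positive genus meet it at least $c_1(A)$ times. So $D\cdot A\geq\nu_c\,c_1(A)$, and each function in brackets is concave. Their infimum is finite and concave near $c$. Hence $\varphi$ extends to a concave function on $(t_-,t_+)$.

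In particular $\tau$ is concave near each end. By Lemma~\ref{ends}, its one-sided derivatives are at most $\alpha_-$ near $t_-$ and at least $-\alpha_+$ near $t_+$. Comparing the derivatives of $\varphi$ at the two ends gives $\alpha_-\geq-\alpha_++\nu(M)$.
\end{proof}

\begin{lemma}\label{chain}
The fixed surfaces of positive genus split into chains $F_1,\dots,F_k$. Within a chain the genus is constant, and $F_i$ has weights $(-m_{i-1},m_i)$ for a sequence as in Theorem~\ref{main}\textup{(ii)}. Each chain contributes exactly $1$ to $\nu(M)$.
\end{lemma}

\begin{proof}
A fixed surface $F$ of positive genus is not extremal. So its weights are $(-m,m')$ with $m,m'$ positive and coprime. Suppose that $m'>1$. The component $N$ of $M^{\Z_{m'}}$ containing $F$ is a Hamiltonian $4$-manifold with minimum $F$. Its maximum $F'$ has the same fundamental group as $F$, so it is a surface of the same genus. Since $\dim M^{S^1}\leq2$, it is a fixed component of $M$, with weights $(-m',m'')$ for some $m''>0$. The representation of $\Z_{m'}$ normal to $N$ is constant along $N$, so $m'$ divides $m+m''$.

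The same argument works downwards if $m>1$. Continuing in both directions, we get a chain in which $m_0=m_k=1$, adjacent entries are coprime, and
\[
m_i\geq2,\qquad m_i\mid m_{i-1}+m_{i+1}\qquad(0<i<k).
\]
If $k\geq2$, a largest entry $m_i$ exceeds both of its neighbors. Hence $m_i=m_{i-1}+m_{i+1}$. Deleting it preserves the conditions above, and
\[
\frac1{m_{i-1}m_i}+\frac1{m_im_{i+1}}=\frac1{m_{i-1}m_{i+1}} .
\]
By induction we reach $(1,1)$, whose contribution is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
By Lemma~\ref{chain}, $\nu(M)$ is the number of chains. By Proposition~\ref{bound}, it is at most $\alpha_-+\alpha_+\leq1$. If there is a chain, then $\alpha_-=\alpha_+=1/2$. So both extrema are spheres with weights of absolute value one.
\end{proof}

\section{Proof of Theorem \ref{main}: The non-simply connected case}\label{irrational}

Let $g>0$. Since $M_-$ is aspherical, there is a map $q:M/S^1\to M_-$ whose restriction to $M_-$ is homotopic to the identity. Let $\sigma$ be the pull-back under $q$ of the positive generator of $H^2(M_-,\Z)$. For a fixed surface $F$, let $d_F=\int_F\sigma$ be the degree of $q|_F$. The next proposition completes the proof of Theorem~\ref{main}(i); compare \cite[Section 9]{LP}.

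\begin{proposition}
Every fixed surface $F$ of positive genus has $d_F\geq1$, and $g(F)=g$ if $d_F=1$. Summing over the non-extremal ones, we have
\begin{equation}\label{loc}
\sum_F\frac{d_F}{a_Fb_F}=\frac1{a_{M_-}b_{M_-}}+\frac1{a_{M_+}b_{M_+}} .
\end{equation}
Consequently $\nu(M)\leq4$, and equality forces $d_F=1$ for all these surfaces.
\end{proposition}

\begin{proof}
Near $t_-$, the class $\sigma$ restricts to the fiber class, so $\sigma\cdot w_t>0$. This inequality persists for all regular $t$. Indeed, in Proposition~\ref{wall} the pull-back of $\sigma$ is independent of $t$ and has square zero. The classes $w_t$ lie in the closure of the convex cone of taming classes, hence in one component of the positive cone. Since $b_2^+=1$, the sign of $\sigma\cdot w_t$ cannot change. Near $t_+$ the class $\sigma$ is $d_{M_+}$ times the fiber class. As $q|_{M_+}$ is a homotopy equivalence, $d_{M_+}=1$.

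Let $F$ be non-extremal of positive genus, and take $(Y,J)$ at the level of $F$. By Lemmas~\ref{ends} and~\ref{tau} there is a class $A\in\cF(J)$. It is spherical, so $\sigma\cdot A=0$. Both $\sigma$ and $A$ are non-zero and lie in the closed forward cone, so $\sigma$ is a positive multiple of $A$. Lemma~\ref{genus} now gives $d_F=\sigma\cdot F>0$.

Suppose that $d_F=1$. Then $g(F)\geq g$. Since $\cU(Y)\neq\emptyset$ and $b_1(Y)=2g$, the manifold $Y$ is a blow-up of a symplectic ruled surface over a base of genus $g$ \cite{M2,M3}. By the argument just given, $\sigma$ is a positive multiple of the fiber class $\phi$. The multiple is an integer because $\phi$ is primitive, so $\phi\cdot F=1$. Write $F=S+j\phi-\sum n_iE_i$, where $S$ is a section class and the $E_i$ are the classes of the blow-ups. The adjunction formula gives $2g(F)-2=2g-2-\sum n_i(n_i-1)$. Hence $g(F)=g$.

Finally, $\sigma$ comes from $M/S^1$, so it defines an equivariant class on $M$ which vanishes at every fixed point. Its integral is zero for degree reasons. In the localization formula, isolated points and spheres contribute nothing, and any other surface contributes $d_F$ divided by the product of its weights. This is \eqref{loc}. Its right side is at most $2$ and equals the contribution of the extrema to $\nu(M)$.
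\end{proof}

\begin{remark}
For a semifree action \eqref{loc} reads $\sum d_F=2$, so $\nu(M)$ is $3$ or $4$. Thus all of Theorem~\ref{CHS}(ii) remains true when isolated fixed points are allowed.
\end{remark}

\section{Construction of 6-dimensional examples}\label{examples}

We begin with the Hamiltonian examples, which prove Theorem~\ref{main}(iii).

\begin{example}\label{hamex}
The diagonal rotation of $\Sigma_g\times S^2\times S^2$, with $\Sigma_g$ of genus $g\geq1$, has $\nu=4$.

For $h\geq1$, let $P(s;z,z')$ be a form of bidegree $(h+1,2)$ defining a smooth curve in $\CP^1\times\CP^1$. This curve has genus $h$. In the bundle of lines in $\cO(h+1)\oplus\cO^{3}$ over $\CP^1$, consider the smooth hypersurface
\[
xy=P(s;z,z'),
\]
with the action of weights $(1,-1,0,0)$ on $(x,y,z,z')$. Its fixed set consists of two extremal spheres and the curve $x=y=P=0$, which has weights $(-1,1)$. Semifree examples of this type were first constructed in \cite{L2}. Blowing up a fixed surface with weights $(-m,m')$ inserts $m+m'$ into the sequence. So every sequence in Theorem~\ref{main}(ii) is realized on a projective threefold.

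To see that the hypothesis $\dim M^{S^1}\leq2$ is needed, rotate the second factor of $\CP^2\times\CP^1$ and repeatedly blow up a smooth cubic in the maximum. The maximum remains $\CP^2$, and each step adds a fixed torus with weights $(-1,1)$.
\end{example}

The non-Hamiltonian examples come from a variant of McDuff's construction \cite{M1}, in which the reduced class moves back and forth along a segment.

\begin{proposition}\label{segment}
Let $(X,\omega)$ be a closed symplectic $4$-manifold, $C\subset X$ a non-empty closed oriented embedded surface, and $\eta$ a closed $2$-form dual to $C$. Suppose that for some $s>0$,
\begin{itemize}
\item[(i)] $\omega+r\eta$ is symplectic for $|r|\leq s$, and
\item[(ii)] $\omega_+=\omega+s\eta$ is positive on $C$, and $\omega_-=\omega-s\eta$ is negative on $C$.
\end{itemize}
Then $(X,\omega)$ occurs, for a semifree action whose fixed set consists of four copies of $C$.
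\end{proposition}

\begin{proof}
In suitable tubular neighborhoods, $\omega_\pm=p^*(\omega_\pm|_C)+d(\rho_\pm\beta_\pm)$. Here $\beta_\pm$ is a connection form, and $\rho_\pm\geq0$ generates the rotation of the normal fibers.

Take $(X,\omega_-)\times S^1\times(-\epsilon,\epsilon)$ with moment map $t$, and perform the symplectic cut \cite{Le} which keeps the region $\rho_-\geq t$ together with everything outside the tube. The resulting piece is semifree. Its fixed set is a copy of $C$ at $t=0$ with weights $(-1,1)$, and it is a product for $t<0$. For $t>0$, identify the reduced space with $X$ by $\rho_-\mapsto\rho_-+t\chi(\rho_-)$, where $\chi$ is a fixed cut-off function equal to $1$ near $0$. The reduced form becomes $\omega_-+t\theta_-$ with $\theta_-=d(\chi\beta_-)$. This form $\theta_-$ is dual to $C$, because $\omega_-$ orients $C$ negatively.

In the same way, cut $(X,\omega_+)\times S^1\times(2s-\epsilon,2s+\epsilon)$ along $\rho_+\geq2s-t$. This piece is a product for $t>2s$. For $t<2s$ its reduced forms are $\omega_+-(2s-t)\theta_+$, with $\theta_+$ dual to $C$. On the non-product side of either piece, $c_1(L_t)=C$ in integral cohomology, by the last step in the proof of Proposition~\ref{wall} with $n=1$.

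For small $\delta>0$ and $\delta\leq t\leq2s-\delta$, put
\[
\omega_t=\omega+(t-s)\eta+\delta\chi_-(t)(\theta_--\eta)-\delta\chi_+(t)(\theta_+-\eta).
\]
Here $\chi_-$ equals $1$ near $0$ and vanishes for $t\geq s/2$, and $\chi_+(t)=\chi_-(2s-t)$. By (i) these forms are symplectic. Their classes have slope $C$, the form at $t=s$ is $\omega$, and at the endpoints they are the reduced forms of the two pieces. A path of symplectic forms whose classes have constant integral slope is the path of reduced forms of a free Hamiltonian manifold, and a neighborhood of a free level is determined by its circle bundle and reduced form \cite[Chapter 5]{MS}. So we can join the two pieces. We get a Hamiltonian manifold $W$ with product ends $(X,\omega_\pm)\times S^1\times(\text{interval})$.

Let $W'$ be a copy of $W$ with the inverse action. Its ends are the same products in the opposite order. Glue the top of $W$ to the bottom of $W'$, and the top of $W'$ to the bottom of $W$. The result is closed and has a generalized moment map. No fixed component is extremal, so the action is non-Hamiltonian.
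\end{proof}

The next two examples prove parts (i) and (iii) of Theorem~\ref{occur}.

\begin{example}
Suppose that $(X,\omega)$ contains an oriented Lagrangian surface $C$ of genus two. Then $C^2=2>0$, so $C$ has a dual form $\eta$ which restricts to a positive area form on $C$. Proposition~\ref{segment} applies with $s$ small.

Let $\gamma,\gamma'$ be simple closed curves meeting transversely once in a surface $\Sigma_h$, $h\geq1$. Let $\psi$ be either the identity or an area preserving Dehn twist along a parallel copy of $\gamma$. Let $N$ be the mapping torus of $\psi$, with base coordinate $x$. Give $X=N\times S^1$ the form $\omega_{\Sigma_h}+dx\wedge dy$. The mapping torus of $\gamma$ at a fixed $y$, and $\gamma'\times S^1$ at a fixed $x$, are Lagrangian tori which meet transversely once. Lagrangian surgery \cite{P} turns them into a Lagrangian surface of genus two, so $X$ occurs. Now $b_2^+(X)=b_1(N)$ is $2h+1$ for the identity and $2h$ for the twist. This gives every $b\geq2$. For $b=2$, $X$ is the Kodaira--Thurston manifold.

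One can also make the form on $M$ integral, as is assumed in \cite{CHS}. The classes whose contraction with the action is proportional to $[d\mu]$ form a rational subspace of $H^2(M,\R)$. Perturb the form invariantly to a rational class in this subspace, and rescale. The regular reduced space keeps its diffeomorphism type.
\end{example}

\begin{example}
The K3 surface contains three disjoint nuclei \cite{GM}. Their fiber tori $T_1,T_2,T_3$ are linearly independent and can be made symplectic simultaneously \cite{G}. Perform knot surgery with the trefoil along each of them. By \cite{FS2}, the result $X$ is symplectic and homeomorphic to the K3 surface, and its Seiberg--Witten series is $\prod_i(e^{2T_i}-1+e^{-2T_i})$. So the basic classes span a $3$-dimensional isotropic subspace for a form of signature $(3,19)$. The orthogonal complement of such a subspace is negative semidefinite. By Theorem~\ref{SW}, $X$ does not occur.
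\end{example}

For K\"ahler surfaces we need a Donaldson surface \cite{D} for a form which degenerates somewhere. Donaldson hypersurfaces avoiding isotropic submanifolds and Weinstein domains are constructed in \cite{AGM} and \cite{MT}. We use the following consequence of Mohsen's relative transversality theorem. Let $(U,\eta,J)$ be an almost K\"ahler manifold, possibly non-compact, with a Hermitian line bundle $L$ of curvature $-2\pi i\eta$. Call a sequence of sections $s_k$ of $L^k$ \textit{$c$-bounded} if $|\nabla^js_k|$ and $|\nabla^j\bar\partial s_k|$ are at most $ck^{j/2}$ for $j\leq2$.

\begin{theorem}\cite[Sections 1 and 2.2]{Mo}\label{Mohsen}
Let $H\subset U$ be a compact submanifold and let $c,c'>0$. To any $c$-bounded sequence one can add a $c'$-bounded sequence so that the sum $s_k$ satisfies
\[
\max\big(|s_k|,\ k^{-1/2}\big|\nabla s_k|_{TH}\big|\big)\geq\epsilon\quad\text{on }H,
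\]
for some $\epsilon>0$ and all large $k$. If $H$ is a real hypersurface, $TH$ can be replaced by $TH\cap JTH$.
\end{theorem}

\begin{lemma}\label{cap}
Let $X$ be a closed oriented $4$-manifold, $W\subset X$ a compact domain, and $\eta$ a closed $2$-form with $\eta^2>0$ outside the interior of $W$. Suppose that $\eta=d\lambda$ near $W$, that the Liouville field of $\lambda$ points out of $W$ along $\partial W$, and that the class of $(\eta,\lambda)$ in $H^2(X,W;\R)$ is rational. Then a positive multiple of $[\eta]$ is dual to a closed $\eta$-symplectic surface, lying in any given neighborhood of the closure of $X\setminus W$.
\end{lemma}

\begin{proof}
After rescaling, there is a line bundle $L$ of curvature $-2\pi i\eta$ with a trivialization near $W$ in which $\nabla=d-2\pi i\lambda$. Choose a collar $[-\delta,\delta]\times\partial W$ on which $\lambda=e^r\beta$, with $\beta$ a contact form and $r\leq0$ on $W$. Let $V$ be the union of the collar and $X\setminus W$, and let $U$ be a small neighborhood of $V$. Choose a compatible $J$ on $U$ which on the collar preserves $\xi=\ker\beta$ and sends $\partial_r$ to the Reeb field. The section $h_k=\exp(-2\pi k(e^r-1))$ of $L^k$ satisfies
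\[
\nabla h_k=-2\pi ke^r(dr+i\beta)\,h_k .
\]
So it is holomorphic, and $\nabla h_k$ vanishes on $\xi$.

The set $V\times\{0\}$ lies in a closed $4$-dimensional submanifold of $U\times\C$, namely an embedded double of a slightly larger domain. Apply Theorem~\ref{Mohsen} to this submanifold and restrict to $U\times\{0\}$. Then apply it to $\partial W$, with $c'$ small. We get a bounded sequence and an $\epsilon>0$ such that
\[
\max\big(|s_k|,k^{-1/2}|\nabla s_k|\big)\geq\epsilon\ \text{ on }V,\qquad
\max\big(|s_k|,k^{-1/2}\big|\nabla s_k|_\xi\big|\big)\geq\epsilon\ \text{ for }|r|\leq k^{-3/4}.
\]
The second estimate extends from $r=0$ to this range because both terms vary by $O(k^{-1/4})$ there. Put $u_k=s_k+\chi(r)h_k$, where $\chi=1$ for $r\leq\delta/2$ and $\chi=0$ near $r=\delta$. We examine the zeros of $u_k$ in $V$ for large $k$.

For $r\leq-k^{-3/4}$, $|h_k|$ exceeds $|s_k|$, so there are no zeros. For $r\geq k^{-3/4}$ and outside the collar, $\chi h_k$ and its derivative tend to zero uniformly. So $|\nabla u_k|\geq\epsilon\sqrt k/2$ at the zeros there. Now take a zero with $|r|\leq k^{-3/4}$. If $|s_k|<\epsilon$, then $|\nabla u_k|_\xi|=|\nabla s_k|_\xi|\geq\epsilon\sqrt k$. Otherwise $|h_k|=|s_k|\geq\epsilon$, and $|\nabla u_k|\geq\epsilon k-O(\sqrt k)$.

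In all cases $\bar\partial u_k$ is bounded, so $|\partial u_k|>|\bar\partial u_k|$ at every zero. The zero set is therefore a closed symplectic surface. Along $r=-\delta$, $u_k$ is homotopic to $h_k$ through nowhere vanishing sections, so it extends over the rest of $W$ without zeros. Hence the surface is dual to $c_1(L^k)$.
\end{proof}

\begin{lemma}\label{convex}
Let $\Omega$ be a holomorphic $2$-form on a compact complex surface, whose zero set $Z$ is a non-empty divisor with simple normal crossings. Then $\re\Omega$ has a primitive $\lambda$ near $Z$ whose Liouville field points out of some compact neighborhood $W$ of $Z$ along its smooth boundary.
\end{lemma}

\begin{proof}
Let the zero divisor be $\sum(m_i-1)Z_i$. Let $\psi$ be the logarithm of a Hermitian norm of the section defining $\sum m_iZ_i$. We find a primitive whose Liouville field $R$ satisfies $R\psi>0$ near $Z$. Then $W=\{\psi\leq-n\}$ works for large $n$.

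Near a smooth point of $Z$ there are coordinates with $\Omega=d(z^m)\wedge dy$. The primitive $\re(z^mdy)$ has Liouville field $R_z/m$, where $R_z$ is the radial field in the $z$-plane. So $R\psi=1+O(|z|)$.

Near a crossing there are coordinates, defined for $|z|,|y|<2\delta$, with $\Omega=d(z^m)\wedge d(y^{m'})$. Take the primitive
\[
\re\big(z^m\,d(y^{m'})\big)-d\big(\chi(|z|)\re(z^my^{m'})\big),
\]
where $0\leq\chi\leq1$, $\chi=0$ near $0$, $\chi=1$ for $|z|\geq\delta$, and $|z\chi'|\leq\delta$. Its Liouville field is $(1-\chi)R_z/m+\chi R_y/m'$, plus a vector in the $y$-direction of length $O(\delta|y|)$. So $R\psi=1+O(\delta)$, which is positive if $\delta$ is small. Near the part of $Z$ outside the polydisc of radius $\delta$, this primitive has the same form as at a smooth point.

Cover $Z$ by finitely many such charts, with primitives $\lambda_j$, so that no overlap meets the polydiscs of radius $\delta$. On an overlap, $\lambda_j-\lambda_l=O(|z|^m)$. So near $Z$ it equals $df_{jl}$ for a unique $f_{jl}$ vanishing on $Z$, and $f_{jl}=O(|z|^{m+1})$. Given a partition of unity $\rho_l$, the forms
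\[
\lambda_j-d\sum_l\rho_lf_{jl}=\sum_l\rho_l\lambda_l-\sum_lf_{jl}\,d\rho_l
\]
agree on overlaps and define a primitive $\lambda$. On the overlaps $|\Omega|$ is comparable to $|z|^{m-1}$. So the last sum changes $R$ by $O(|z|^2)$ and $R\psi$ by $O(|z|)$. Hence $R\psi>0$ near $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{occur}\textup{(ii)}]
The condition $b_2^+\geq2$ is necessary by Theorem~\ref{SW}. Conversely, let $(X,\omega)$ be K\"ahler with $b_2^+\geq2$. Then $X$ has a holomorphic $2$-form $\Omega\neq0$. Let $Z$ be its zero set. We have $\omega\wedge\re\Omega=0$ everywhere, and $(\re\Omega)^2>0$ off $Z$.

Blow up points over $Z$ until the zero set has simple normal crossings. This does not change $X\setminus Z$. Take $W$ and $\lambda$ from Lemma~\ref{convex}, with $W=\emptyset$ if $Z=\emptyset$. Add to $\re\Omega$ a small closed form supported away from $W$, so that the relative class of the sum $\eta_0$ is rational. The form $\eta_0$ descends to $X$. It vanishes on $Z$, and at every other point $\omega$ and $\eta_0$ span a plane on which the wedge product is positive definite. Hence $\omega+r\eta_0$ is symplectic for \textit{every} $r\in\R$.

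Lemma~\ref{cap} gives a closed $\eta_0$-symplectic surface $C\subset X\setminus Z$ dual to a positive multiple $\eta$ of $\eta_0$. It is non-empty because $[\eta]^2>0$. Since $C$ is compact, for large $s$ the form $\omega+s\eta$ is positive on $C$ and $\omega-s\eta$ is negative on $C$. By Proposition~\ref{segment}, $(X,\omega)$ occurs.
\end{proof}

\begin{thebibliography}{AGM}

\bibitem[AGM]{AGM} D. Auroux, D. Gayet and J.-P. Mohsen, \textit{Symplectic hypersurfaces in the complement of an isotropic submanifold}, Math. Ann. 321 (2001).
\bibitem[Ch]{Ch} W. Chen, \textit{Resolving symplectic orbifolds with applications to finite group actions}, J. G\"okova Geom. Topol. 12 (2018).
\bibitem[CHS]{CHS} Y. Cho, T. Hwang and D. Y. Suh, \textit{Semifree Hamiltonian circle actions on 6-dimensional symplectic manifolds with non-isolated fixed point set}, arXiv:1005.0193.
\bibitem[D]{D} S. K. Donaldson, \textit{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).
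\bibitem[FS1]{FS1} R. Fintushel and R. Stern, \textit{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).
\bibitem[FS2]{FS2} R. Fintushel and R. Stern, \textit{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998).
\bibitem[F]{F} T. Frankel, \textit{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. 70 (1959).
\bibitem[Go]{Go} L. Godinho, \textit{Blowing up symplectic orbifolds}, Ann. Global Anal. Geom. 20 (2001).
\bibitem[G]{G} R. Gompf, \textit{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem[GM]{GM} R. Gompf and T. Mrowka, \textit{Irreducible 4-manifolds need not be complex}, Ann. of Math. 138 (1993).
\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \textit{Birational equivalence in the symplectic category}, Invent. Math. 97 (1989).
\bibitem[JT]{JT} D. Jang and S. Tolman, \textit{Non-Hamiltonian actions with fewer isolated fixed points}, Int. Math. Res. Not. (2023), arXiv:2007.12592.
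\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \textit{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994).
\bibitem[Le]{Le} E. Lerman, \textit{Symplectic cuts}, Math. Res. Lett. 2 (1995).
\bibitem[L1]{L1} H. Li, \textit{Semi-free Hamiltonian circle actions on 6-dimensional symplectic manifolds}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[L2]{L2} H. Li, \textit{On the construction of certain 6-dimensional symplectic manifolds with Hamiltonian circle actions}, Trans. Amer. Math. Soc. 357 (2005).
\bibitem[L3]{L3} H. Li, \textit{$\pi_1$ of Hamiltonian $S^1$ manifolds}, Proc. Amer. Math. Soc. 131 (2003).
\bibitem[LL]{LL} T.-J. Li and A. Liu, \textit{General wall crossing formula}, Math. Res. Lett. 2 (1995).
\bibitem[Lin]{Lin} Y. Lin, \textit{The log-concavity conjecture for the Duistermaat--Heckman measure revisited}, Int. Math. Res. Not. (2008).
\bibitem[LP]{LP} N. Lindsay and D. Panov, \textit{$S^1$-invariant symplectic hypersurfaces in dimension 6 and the Fano condition}, J. Topol. 12 (2019), arXiv:1711.03126.
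\bibitem[MT]{MT} T. E. Mark and B. Tosun, \textit{On Weinstein domains in symplectic manifolds}, arXiv:2512.04278.
\bibitem[M1]{M1} D. McDuff, \textit{The moment map for circle actions on symplectic manifolds}, J. Geom. Phys. 5 (1988).
\bibitem[M2]{M2} D. McDuff, \textit{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).
\bibitem[M3]{M3} D. McDuff, \textit{Immersed spheres in symplectic 4-manifolds}, Ann. Inst. Fourier 42 (1992).
\bibitem[MS]{MS} D. McDuff and D. Salamon, \textit{Introduction to Symplectic Topology}, 2nd ed., Oxford University Press, 1998.
\bibitem[Mo]{Mo} J.-P. Mohsen, \textit{Transversalit\'e quantitative en g\'eom\'etrie symplectique: sous-vari\'et\'es et hypersurfaces}, Ann. Fac. Sci. Toulouse Math. 28 (2019). Section numbers refer to arXiv:1307.0837.
\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \textit{The symplectic Thom conjecture}, Ann. of Math. 151 (2000).
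\bibitem[P]{P} L. Polterovich, \textit{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991).
\bibitem[R]{R} R. Richberg, \textit{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).
\bibitem[Ta]{Ta} C. H. Taubes, \textit{Seiberg Witten and Gromov Invariants for Symplectic 4-manifolds}, International Press, 2000.
\bibitem[T]{T} S. Tolman, \textit{Non-Hamiltonian actions with isolated fixed points}, Invent. Math. 210 (2017).
\bibitem[W]{W} C. Wendl, \textit{Holomorphic Curves in Low Dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\end{thebibliography}
\end{document}
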